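\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ln}{\mathcal L_n}
\newcommand{\Gn}{\mathcal G_n}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\newcommand{\trel}{\tau_{\mathrm{rel}}}
\newcommand{\bad}{\operatorname{bad}}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{Sharp mixing time and isoperimetry in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the simple random walk on the giant component of a random geometric graph of radius $r$ in a $d$-dimensional cube of volume $n$. Kiwi, Martinez and Mitsche showed that its mixing and relaxation times have order $n^{2/d}/r^2$ when $r$ is bounded away from the percolation threshold. We find the exact asymptotics of both times, and the limit profile of the distance to equilibrium, throughout this range. For $r=o(n^{1/d})$ they follow from a local limit theorem, uniform in both endpoints, whose limit is reflected Brownian motion run on the time scale $n^{2/d}/\sigma^2(r)$. The function $\sigma^2$ is continuous, and $\sigma^2(r)\sim r^2/(d+2)$ as $r\to\infty$. We also show that the isoperimetric inequality for connected sets holds from size $\max\{r^d,(\log n/r)^{d/(d-1)}\}$ onwards, and that this order is optimal.
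\end{abstract}

\maketitle
\noindent MSC Class: 05C80, 60D05, 05C81, 60K37

\section{Introduction}

A random walk on a spatial random graph with short edges is expected to mix on the diffusive time scale, and to resemble a Brownian motion on that scale. For supercritical percolation in a box of $\mathbb Z^d$ both expectations are theorems. Benjamini and Mossel~\cite{BM} found the order of the mixing time, and Chen, Croydon and Kumagai~\cite{CCK} later proved that the rescaled mixing time converges.

For random geometric graphs (RGGs), the first of these steps was taken by Kiwi, Martinez and Mitsche~\cite{KMM}. With $r_g$ the threshold for a giant component, they proved that for $r\ge(1+\eps)r_g$ the mixing and relaxation times of the giant are $\Theta(n^{2/d}/r^2)$. Here we take the second step. Two features are absent from the lattice problem: degrees are unbounded, and the radius varies with $n$. In particular, when $1\ll r^d\ll\log n$ there is no fixed environment to which an ergodic theorem applies, and there is no uniform concentration of degrees either.

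\medskip\noindent\textbf{Main results.}
Let $\omega$ be a Poisson process of unit intensity in $\RR^d$, and let $G^s$ be the graph joining points of $\omega$ at Euclidean distance at most $s$. Put $L=n^{1/d}$, $\Lambda_n=[0,L]^d$, $U=[0,1]^d$ and $\hat x=x/L$. For $r=r(n)$, let $\Gn$ be the subgraph of $G^r$ induced on $\Lambda_n$, and let $\Ln$ be its largest component.

Let $P$ be the transition matrix of the simple random walk on $\Ln$, let $\pi_n$ be its stationary law, and let $H_t=e^{-t(I-P)}$. As in~\cite{KMM}, set
\[
\mathsf d_n(t)=\max_{x\in\Ln}\|H_t(x,\cdot)-\pi_n\|_{\mathrm{TV}},\qquad
\tmix(\eps)=\inf\{t:\mathsf d_n(t)\le\eps\},\qquad \trel=(1-\lambda_*)^{-1},
\]
where $\lambda_*$ is the largest modulus of an eigenvalue of $P$ other than $1$.

Write $\PP^0,\EE^0$ for the law of $\omega$ with a point added at the origin. For $d\ge2$ let $\theta(s)$ be the $\PP^0$-probability that $0$ lies in an infinite component $\mathcal C^s_\infty$ of $G^s$, so that $r_g=\inf\{s:\theta(s)>0\}$. For $s>r_g$ define
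\begin{gather*}
a(s)=\inf_\psi\frac12\,\EE^0\sum_{y\in\omega,\,|y|\le s}\big(y_1+\psi(\omega-y)-\psi(\omega)\big)^2,\\
b(s)=\EE^0\big[\deg_{G^s}(0)\,\one\{0\in\mathcal C^s_\infty\}\big],\qquad \sigma^2(s)=\frac{2a(s)}{b(s)},
\end{gather*}
where $\psi$ ranges over bounded measurable functions. For $d=1$ put $\sigma^2(s)=s^2/3$. The transition density of reflected Brownian motion in $U$, and its distance to equilibrium from a corner, are
\[
p_t(\xi,\zeta)=\prod_{i=1}^d\Big(1+2\sum_{j\ge1}e^{-\pi^2j^2t/2}\cos(\pi j\xi_i)\cos(\pi j\zeta_i)\Big),\qquad
\Psi(t)=\frac12\int_U|p_t(0,\zeta)-1|\,d\zeta .
\]
The function $\Psi$ is a decreasing bijection from $(0,\infty)$ onto $(0,1)$.

Call $r=r(n)$ \emph{admissible} if $r=o(L)$ and, in addition, $\liminf r>r_g$ when $d\ge2$, or $r-\log n\to\infty$ when $d=1$. For $d=1$ this is the connectivity threshold, whereas~\cite{KMM} requires $r\ge(1+\eps)\log n$.

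\begin{theorem}\label{thm:main}
Let $d\ge1$, let $r$ be admissible and let $T_n=n^{2/d}/\sigma^2(r)$. For all $t>0$ and $\eps\in(0,1)$, in probability,
\[
\mathsf d_n(tT_n)\to\Psi(t),\qquad \frac{\tmix(\eps)}{T_n}\to\Psi^{-1}(\eps),\qquad \frac{\trel}{T_n}\to\frac2{\pi^2},
\]
and
\begin{equation}\label{eq:llt}
\sup_{k\ge tT_n}\ \max_{x,y\in\Ln}\Big|\frac{P^k(x,y)}{\pi_n(y)}-p_{k/T_n}(\hat x,\hat y)\Big|\to0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sigma}
Let $d\ge2$. The function $\sigma^2$ is positive and continuous on $(r_g,\infty)$, and
\[
\sigma^2(s)\le\frac{\theta(s)s^2}{d+2},\qquad \lim_{s\to\infty}\frac{\sigma^2(s)}{s^2}=\frac1{d+2}.
\]
\end{theorem}

Thus $\tmix(\eps)/\trel\to\frac{\pi^2}{2}\Psi^{-1}(\eps)$, whatever the radius. If an admissible $r$ tends to infinity, however slowly, then the constants are explicit:
\[
\trel\sim\frac{2(d+2)}{\pi^2}\,\frac{n^{2/d}}{r^2},\qquad \tmix(\eps)\sim(d+2)\Psi^{-1}(\eps)\,\frac{n^{2/d}}{r^2}.
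\]
For $r$ of order $L$ the walk mixes in bounded time, and Proposition~\ref{prop:macro} gives the limit. Together these statements make the main theorem of~\cite{KMM} sharp over its whole range.

For $d=2$ one has $\theta(s)\to0$ as $s\downarrow r_g$~\cite{Ale}. By Theorem~\ref{thm:sigma}, the order $n^{2/d}/r^2$ is then wrong for sequences that decrease slowly to $r_g$. We do not treat the near-critical window, and we obtain no rates of convergence.

Our last result concerns the edge boundary $E(A,A^c)$ of $A\subseteq\Ln$. In~\cite[Theorem 1.2]{KMM} the inequality below is stated for $|A|\ge C(r^{2d+1}(\log n)^{d/(d-1)})^d$ when $r^d=O(\log n)$, and the authors expect this size condition not to be optimal. They reach the order $k_*$ below for bounded $r$, and for $r^d\ge C\log n$ with $C$ large.

\begin{theorem}\label{thm:iso}
Let $d\ge2$, $r_0>r_g$ and $\delta>0$. There are $c,C>0$ such that, for $r_0\le r=o(L)$ and
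\[
k_*=\max\big\{r^d,(\log n/r)^{d/(d-1)}\big\},
\]
the following hold with high probability.
\begin{enumerate}[label=(\roman*)]
\item Every connected $A\subseteq\Ln$ with $Ck_*\le|A|\le(1-\delta)|\Ln|$ has $|E(A,A^c)|\ge c\,r^{d+1}|A|^{(d-1)/d}$.
\item If $r^d=o(\log n)$, some connected $A\subseteq\Ln$ with $ck_*\le|A|\le k_*$ has $|E(A,A^c)|=o(r^{d+1}|A|^{(d-1)/d})$.
\end{enumerate}
\end{theorem}

If $r^d=\Omega(\log n)$, then $k_*=\Theta(r^d)$ and all degrees are $O(r^d)$, so the inequality fails for nonempty sets of size $o(k_*)$. Hence $k_*$ has the optimal order for every radius.

\medskip\noindent\textbf{Proof strategy.}
We tile the cube at scale $r$. The good tiles percolate and leave small holes. A function on $\Ln$ is averaged over good tiles and extended across the holes, which gives a Sobolev inequality and compactness. Nash's argument then bounds the heat kernel.

Next we identify the limit of the Dirichlet form. For growing radii, averaging over small tiles suffices. For bounded radii we test against stationary flows, and the delicate point is the left continuity of $a$. This yields convergence of the eigenfunctions in $L^2$. A martingale estimate makes the convergence uniform up to the boundary, which is needed because the worst starting point is a corner.

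For Theorem~\ref{thm:iso} we enclose the interface of a cut in one connected set of tiles, and we use a Peierls bound twice: first to bound the size of this set, then to bound its number of bad tiles. No result of~\cite{KMM} is used.

\medskip\noindent\textbf{Further related work.}
Earlier mixing bounds for RGGs~\cite{AE,BGPS} hold above the connectivity threshold, as does the spectral convergence theorem of Garc\'ia Trillos and Slep\v cev~\cite{GTS}. For a \emph{fixed} radius $r>r_g$, Armstrong and Venkatraman~\cite{AV1,AV2} obtained optimal rates for the Dirichlet eigenvalues and eigenfunctions of the combinatorial Laplacian, and they remark that the Neumann case is similar. See also Faggionato~\cite{Fag} for homogenization on point processes. The asymptotics of $\trel$ for fixed $r$ is therefore close to known results. What we add is the passage to varying radii, and the control of the walk from every starting point. Croydon, Hambly and Kumagai~\cite{CHK} showed in general how local limit theorems give convergence of mixing times. More recently, Dubin, Gorski and Michelen~\cite{DGM} found the metric scaling limit of the giant of RGGs on manifolds, and Mitsche and Scali~\cite{MS} found the order of the mixing time for diffusive long-range percolation.

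Several of our tools are borrowed. Coarsening a function on a percolation cluster, at the price of some integrability of its gradient, is an idea of Armstrong and Dario~\cite{AD}. Potential and solenoidal fields and the div--curl argument are classical~\cite{JKO}. The forward--backward martingale decomposition is due to Lyons and Zheng~\cite{LZ}, and we use its discrete form~\cite{NPSS}. The upper bound in Theorem~\ref{thm:sigma} adapts an argument of Chayes and Chayes~\cite{CC}. Peierls arguments for isoperimetry appear in~\cite{BM,MR,Pete,KMM}.

\medskip\noindent\textbf{Conventions and notation.}
Constants $c,C>0$ do not depend on $n$ and may change from line to line. ``Polylogarithmic'' means at most $(\log n)^C$, and w.h.p.\ means with probability tending to $1$. Diameters are taken in the $\ell^\infty$ norm, and $B_1$ is the Euclidean unit ball. For functions on $\Ln$, $\|\cdot\|_q$ and $\langle\cdot,\cdot\rangle$ refer to $\pi_n$, and $\nabla_eu$ is the increment of $u$ along the edge $e$. A function $g$ on $U$ is also regarded as the function $x\mapsto g(\hat x)$ on $\Ln$.

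\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} sets up the tilings. Section~\ref{sec:upper} bounds the heat kernel, and Section~\ref{sec:form} finds the limit of the Dirichlet form. Theorems~\ref{thm:main} and~\ref{thm:sigma} are proved in Section~\ref{sec:profile}, and Theorem~\ref{thm:iso} in Section~\ref{sec:iso}. Section~\ref{sec:macro} treats radii of order $L$.

\section{Preliminaries and auxiliary lemmas}\label{sec:prelim}

\subsection{Connectivity and inequalities on the grid}
Divide $\Lambda_n$ into closed tiles $Q_z$ of side $\ell=L/m$, indexed by $z\in\Phi=\{1,\dots,m\}^d$. Distinct tiles are \emph{adjacent}, $z\sim z'$, if they intersect. Connectedness and distance in $\Phi$ refer to this relation. For $S\subseteq\Phi$, let $S^{(j)}$ be the set of tiles within distance $j$ of $S$. Put $\partial^+S=S^{(1)}\setminus S$ and $\partial^-S=\partial^+(\Phi\setminus S)$, and let $N(S)$ be the number of points of $\omega$ in the tiles of $S$. A tile lies in at most $e^{\gamma j}$ connected sets of size $j$, where $\gamma=\gamma(d)$.

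\begin{lemma}\label{lem:top}
If $X,Y\subseteq\Phi$ are nonempty and connected and $X\cup Y=\Phi$, then $Y\cap X^{(1)}$ is connected.
\end{lemma}
\begin{proof}
The unions of the tiles of $X$ and of $Y$ are closed connected sets covering the cube. The cube is unicoherent (see~\cite[Chapter 9]{Pen}), so their intersection is connected. The tiles of $Y\cap X^{(1)}$ cover this intersection, and each of them meets it.
\end{proof}

Regard $v:\Phi\to\RR$ as a step function on $U$, with mean $\bar v$, and put
\[
[v]_p=\Big(m^{p-d}\sum_{z\sim z'}|v(z)-v(z')|^p\Big)^{1/p}.
\]
Fix $p\in(1,2)$ and $2<q<q'$ with $1/q'>1/p-1/d$. The Sobolev and Rellich--Kondrachov theorems, applied to an interpolation of $v$, give
\begin{equation}\label{eq:sob}
\|v-\bar v\|_{L^{q'}(U)}\le C[v]_p ,
\end{equation}
and they show that a sequence with $m\to\infty$ and $|\bar v|+[v]_p$ bounded is precompact in $L^{q'}(U)$. For $d\ge2$ we also use the isoperimetric inequality of the grid~\cite{BL}: if $\mathrm{per}(D)$ counts the adjacent pairs with exactly one tile in $D\subseteq\Phi$, then
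\begin{equation}\label{eq:grid}
\min\{|D|,|\Phi\setminus D|\}\le C\,\mathrm{per}(D)^{d/(d-1)}.
\end{equation}

\subsection{Good tiles and holes}
Throughout, $r$ is admissible. Our input from continuum percolation is the uniqueness of the infinite component, together with the following fact (\cite{PP}; see~\cite[Proposition 10.13]{Pen}).

\begin{theorem}\label{thm:PP}
Let $d\ge2$, $s>r_g$ and $c\in(0,1)$. With probability tending to $1$ as $M\to\infty$, the subgraph of $G^s$ induced on $[0,M]^d$ has exactly one component of diameter at least $cM$.
\end{theorem}

We use two tilings. In both, $\ell$ is of order $r$, so that $m\asymp L/r\to\infty$. Each \emph{good} tile $z$ has a \emph{core} $C_z$, and the other tiles are \emph{bad}.

The \emph{fine tiling} has a parameter $0<\eta\le1/(2\sqrt d)$, and $m=\lceil L/(\eta r)\rceil$. A tile is good if $|N(\{z\})-\ell^d|\le\eta\ell^d$, and then $C_z=\omega\cap Q_z$.

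The \emph{coarse tiling}, for $d\ge2$ and bounded $r$, has a parameter $M\ge8r$, and $m=\lfloor L/M\rfloor$. Let $Q_z^+\subseteq\Lambda_n$ be a cube made of $3^d$ tiles that contains the tiles of $\{z\}^{(1)}$. The tile $z$ is good if:
\begin{enumerate}[label=(\alph*)]
\item the graph induced on $Q_z$ has a component of diameter at least $\ell/4$ that contains a triangle;
\item the graph induced on $Q_z^+$ has exactly one component $C_z$ of diameter at least $\ell/4$;
\item $Q_z^+$ contains at most $2(3\ell)^d$ points.
\end{enumerate}

Let $\kappa_0$ be a large constant depending only on $d$.

\begin{lemma}\label{lem:bad}
For large $n$, there is $\kappa\ge\max\{\kappa_0,cr^d\}$ such that
\begin{equation}\label{eq:bad}
\PP(\text{all tiles of $S$ are bad})\le e^{-\kappa|S|}\qquad(S\subseteq\Phi)
\end{equation}
in each of the following cases: for the fine tiling, if $r\ge r_1(\eta)$; and for the coarse tiling, if $r$ lies in a given compact subset of $(r_g,\infty)$ and $M$ is chosen suitably from a finite set.
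\end{lemma}
\begin{proof}
The first case follows from Chernoff's bound and independence.

For the second, fix $r>r_g$ and let $\ell\to\infty$. Conditions (b) and (c) hold with probability tending to $1$. By the Harris--FKG inequality, with positive probability a given ball of diameter $r$ meets $\mathcal C^r_\infty$ and contains three points. By ergodicity, with probability tending to $1$ the central subcube of $Q_z$ of side $\ell/4$ then contains a vertex of $\mathcal C^r_\infty$ that lies in a triangle. This implies (a).

The probabilities of (a) and (b) are continuous in $(r,\ell)$. By compactness, finitely many values of $M$ suffice to make a tile bad with probability at most $e^{-5^d\kappa_0}$. Tiles at mutual distance at least $5$ are independent, and \eqref{eq:bad} follows.
\end{proof}

We only use tilings as in Lemma~\ref{lem:bad}. Draw edges as segments, and call a component of $\Gn$ \emph{large} if its diameter exceeds $3\ell$. A good tile $z$ has the following two properties.
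\begin{enumerate}[label=(T\arabic*)]
\item The core $C_z$ is connected, meets $Q_z$, contains a triangle and has $\Theta(r^d)$ vertices. If $z'\sim z$ is good, then $C_z\cup C_{z'}$ is a clique (fine tiling) or a connected set of bounded size (coarse tiling).
\item A vertex of a large component that lies in $Q_z$ belongs to $C_z$. If an edge of a large component meets $Q_z$, then one of its endvertices belongs to $C_z$ or, in the fine tiling, is adjacent to all of $C_z$.
\end{enumerate}
For the fine tiling both follow from $\sqrt d\,\ell\le r/2$. For the coarse tiling, the component in (a) for $z'$ lies in both $C_z$ and $C_{z'}$, which gives (T1). A vertex of a large component within distance $r$ of $Q_z$ starts a path that leaves $Q_z^+$. Before leaving, this path covers a distance at least $\ell-2r\ge\ell/4$, which gives (T2).

Let $u_z$ be the average of a function $u$ over $C_z$. By (T1), for good tiles $z,z'$ that are equal or adjacent,
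\begin{equation}\label{eq:local}
r^{2d}(u_z-u_{z'})^2+r^d\sum_{x\in C_z}(u(x)-u_z)^2\le C\sum_{e\subseteq C_z\cup C_{z'}}(\nabla_eu)^2 .
\end{equation}

Call $r$ \emph{dense} if $r^d\ge\log^2n$, and \emph{sparse} otherwise. In the sparse case $m=n^{1/d-o(1)}$. Let $w_z$ be the size of the connected component of bad tiles containing $z$, with $w_z=0$ if $z$ is good. Put $k_0=\lceil r/\ell\rceil+3$, which is bounded, and $S^*=S^{(k_0)}$.

\begin{lemma}\label{lem:holes}
W.h.p.\ there is a set $F$ of good tiles such that the components of $\Phi\setminus F$, called \emph{holes}, have the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $r$ is dense, there are no holes. If $r$ is sparse, every tile has at most $\log^3n$ points, and every hole $H$ contains a bad tile $z$ with $H\subseteq\{z\}^{(w_z)}$ and $w_z\le\log n$.
\item The cores of the tiles of $F$ lie in $\Ln$, and every other large component lies in a hole. In particular all other components have diameter $O(r\log n)$.
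\item For each hole $H$, the vertices of $\Ln$ in $H$ and the cores of the tiles of $\partial^+H$ lie in one component of the graph induced on $H^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the dense case all tiles are good w.h.p., and we take $F=\Phi$. Let $r$ be sparse. The bound on the number of points follows from Chernoff's bound. By \eqref{eq:bad},
\begin{equation}\label{eq:w}
\PP(w_z\ge j)\le e^{-(\kappa-\gamma)j},
\end{equation}
so w.h.p.\ $w_z\le\log n$ for all $z$.

If $d=1$, let $F$ consist of all good tiles. The expected number of gaps longer than $r$ between consecutive vertices is at most $ne^{-r}=o(1)$. Hence w.h.p.\ every interval induces a connected graph, and (i)--(iii) follow.

Let $d\ge2$. Call $z_0$ \emph{free} if, for each $1\le j\le\log n$, no connected set of $j$ bad tiles comes within distance $j$ of $z_0$. This has probability at least $1-\sum_j(2j+1)^de^{-(\kappa-\gamma)j}\ge1/2$, and it depends only on the tiles within distance $O(\log n)$ of $z_0$. So w.h.p.\ some tile $z_0$ is free. Let $F$ be its connected component of good tiles.

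If $H$ is a hole, then $H$ and $\Phi\setminus H$ are connected. By Lemma~\ref{lem:top}, so are $\partial^+H\subseteq F$ and $\partial^-H$, and the latter consists of bad tiles. Take $z\in\partial^-H$. The set $\Phi\setminus\{z\}^{(w_z)}$ is connected, contains $z_0$ and avoids $\partial^-H$. It therefore avoids $H$, which proves (i).

By (T1) the cores of $F$ lie in one component. This component has $n^{1-o(1)}$ vertices, since every tile is within distance $O(\log n)$ of $F$. By (T2) any other large component meets no tile of $F$, so it lies in a hole. All other components thus have polylogarithmic size, and (ii) follows.

For (iii), follow a path of $\Ln$ from a vertex in $H$ until it first meets a tile of $\partial^+H$, and apply (T2). The cores of $\partial^+H$ are joined to each other by (T1), because $\partial^+H$ is connected.
\end{proof}

\begin{lemma}\label{lem:moments}
For each integer $K\ge1$ the variables
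\[
\Y_n(K)=m^{-d}\sum_{\text{holes }H}\big(r^{2d}|H|N(H^*)\big)^K,\qquad
\Y_n'(K)=m^{-d}\sum_{z\in\Phi}\big(N(\{z\}^*)/r^d\big)^K
\]
are tight. If $r\to\infty$, then $\Y_n(K)\to0$ in probability.
\end{lemma}
\begin{proof}
Poisson moments give $\EE\Y'_n(K)\le C$. By Lemma~\ref{lem:holes}(i), w.h.p.\ $\Y_n(K)$ is at most
\[
m^{-d}\sum_z\sum_{j\ge1}\one\{w_z=j\}\big(r^{2d}(2j+1)^dN(\{z\}^{(j+k_0)})\big)^K.
\]
By \eqref{eq:w} and Cauchy--Schwarz, this has expectation at most $C\sum_j(r^{3d}j^{2d})^Ke^{-(\kappa-\gamma)j/2}$. Since $\kappa\ge\max\{\kappa_0,cr^d\}$, the last sum is bounded, and it tends to $0$ if $r\to\infty$.
\end{proof}

\subsection{Laws of large numbers}
After passing to a subsequence, we are in one of two regimes. In the \emph{small radii regime}, $r\to r_*\in(r_g,\infty)$ and we use the coarse tiling. In the \emph{large radii regime}, $r\to\infty$ and we use the fine tilings with $1/\eta$ an integer. Define
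\[
(\alpha,\beta)=\Big(\frac{a(r_*)}{r_*^{d+2}},\frac{b(r_*)}{r_*^d}\Big)\quad\text{for small radii},\qquad
(\alpha,\beta)=\Big(\frac{|B_1|}{2(d+2)},|B_1|\Big)\quad\text{for large radii}.
\]
The spatial ergodic theorem~\cite{NZ} states that for $f\in L^1(\PP^0)$, almost surely, for all $g\in C(U)$,
\begin{equation}\label{eq:erg}
\frac1n\sum_{x\in\omega\cap\Lambda_n}g(\hat x)f(\omega-x)\to\EE^0f\int_Ug .
\end{equation}
In the large radii regime, for continuous $f$ we have, in probability,
\begin{equation}\label{eq:pairs}
\frac1{nr^d}\sum_{x\in\Gn}\sum_{y\sim x}f\Big(\hat x,\frac{y-x}r\Big)\to\int_U\int_{B_1}f(\xi,h)\,dh\,d\xi .
\end{equation}
Indeed, by the Mecke formula the mean converges and the variance is $O(1/n)$.

\begin{lemma}\label{lem:measure}
In both regimes, $(nr^d)^{-1}\sum_{x\in\Ln}\deg(x)\delta_{\hat x}$ converges weakly, in probability, to $\beta$ times Lebesgue measure on $U$.
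\end{lemma}
\begin{proof}
For large radii, the vertices outside $\Ln$ lie in holes. Their total degree is at most $m^d\Y_n(2)=o(nr^d)$, so \eqref{eq:pairs} gives the claim.

For small radii, let $f_{R,s}(x)$ be the degree of $x$ in $G^s$ if $x$ is connected in $G^s$ to $\ell^\infty$-distance more than $R$, and $0$ otherwise. Fix a large $R$ and $s'<r_*<s''$. For large $n$, and $x$ at distance more than $R+s''$ from $\partial\Lambda_n$,
\[
f_{R,s'}(x)\le\deg(x)\one\{x\in\Ln\}\le f_{R,s''}(x),
\]
unless $x$ lies in a hole with at least $R/\ell$ tiles. Such holes have total degree at most $Cn\Y_n(2)/R$, and the boundary layer is negligible by \eqref{eq:erg}. Apply \eqref{eq:erg}, let $s',s''\to r_*$, and then let $R\to\infty$. The claim follows because $\EE^0f_{R,s}(0)$ is continuous in $s$ and decreases to $b(s)$ as $R\to\infty$.
\end{proof}

We now reduce the convergence statements to deterministic ones. A \emph{regular sequence} consists of a configuration $\omega$ and a subsequence of values of $n$, in one of the two regimes, along which:
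\begin{itemize}
\item the conclusions of Lemma~\ref{lem:holes} hold eventually, for each tiling in use;
\item each variable in Lemma~\ref{lem:moments} is bounded, and $\Y_n(K)\to0$ if $r\to\infty$;
\item Lemma~\ref{lem:measure} holds, as do \eqref{eq:pairs} for large radii, and \eqref{eq:erg} for the countably many $f$ used below.
\end{itemize}

Suppose that some error term exceeds $\eps$ with probability at least $\eps$ along a subsequence. Pass to a further subsequence along which the above limits in probability hold almost surely, and the above w.h.p.\ events hold eventually. For each $n$, the countably many tight variables are bounded by constants independent of $n$, outside an event of probability $\eps/2$. By Fatou's lemma, there is then a regular sequence along which the error exceeds $\eps$. The same argument shows that regular sequences exist.

So, to prove that an error tends to $0$ in probability, it suffices to show that it does so along some subsequence of any regular sequence. \emph{In Sections~\ref{sec:upper}--\ref{sec:profile} we fix a regular sequence, and constants may depend on it.}

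We write $u_n\to u$, for $u_n:\Ln\to\RR$ and $u\in L^2(U)$, if for each $\eps>0$ some $g\in C(U)$ satisfies $\|u-g\|_{L^2(U)}<\eps$ and $\limsup\|u_n-g\|_2<\eps$. By Lemma~\ref{lem:measure}, such limits are unique and linear, and inner products pass to the limit.

\section{Upper bound on the heat kernel}\label{sec:upper}

For $u:\Ln\to\RR$ define
\[
\D(u)=\frac{L^2}{nr^{d+2}}\sum_{e\in E(\Ln)}(\nabla_eu)^2\asymp m^{2-d}r^{-2d}\sum_{e}(\nabla_eu)^2 .
\]
By Lemma~\ref{lem:measure}, uniformly in $u$,
\begin{equation}\label{eq:form}
\D(u)=(\beta+o(1))(L/r)^2\langle u,(I-P)u\rangle .
\end{equation}
The \emph{coarsening} $v:\Phi\to\RR$ of $u$ is defined by $v(z)=u_z$ for $z\in F$. On each hole $H$ it takes the constant value $u_{z'}$, for some fixed $z'\in\partial^+H$.

\begin{proposition}\label{prop:sob}
For all $u:\Ln\to\RR$,
\[
[v]_p^2\le C\D(u),\qquad\|v-\bar v\|_q^2\le C\D(u),\qquad\|u-v\|_2^2\le C\D(u)/m .
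\]
In particular $\operatorname{Var}_{\pi_n}(u)\le C\D(u)$. If $\|u_n\|_2$ and $\D(u_n)$ are bounded, then along a subsequence $u_n\to u$ for some $u$, and the coarsenings $v_n$ converge to $u$ in $L^{q'}(U)$.
\end{proposition}
\begin{proof}
By \eqref{eq:local} and H\"older's inequality, pairs of tiles in $F$ contribute at most $C\D(u)^{p/2}$ to $[v]_p^p$.

For a hole $H$, let $E_H$ be the sum of $(\nabla_eu)^2$ over the edges of $\Ln$ inside $H^*$. Each edge is counted for boundedly many holes. By Cauchy--Schwarz along a path, any two values of $u$ on the set in Lemma~\ref{lem:holes}(iii) differ by at most $(N(H^*)E_H)^{1/2}$. The remaining pairs therefore contribute at most
\[
Cm^{-d}\sum_H|H|\big(r^{2d}N(H^*)\big)^{p/2}\big(m^2r^{-2d}E_H\big)^{p/2}\le C\,\Y_n(K)^{1-p/2}\,\D(u)^{p/2},
\]
by H\"older's inequality, for $K\ge2/(2-p)$. This proves the first bound.

We have $\pi_n(Q_z)\le Cm^{-d}(N(\{z\}^*)/r^d)^2$. H\"older's inequality and the bounds on $\Y'_n$ give
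\begin{equation}\label{eq:holder}
\|f\|_q\le C\|f\|_{L^{q'}(U)}\qquad\text{for all }f:\Phi\to\RR .
\end{equation}
With \eqref{eq:sob} this proves the second bound.

Next, apply \eqref{eq:local} and (T2) on the tiles of $F$, and the bound above on the holes. This gives
\[
\sum_{x\in\Ln}\deg(x)(u(x)-v(\hat x))^2\le\Gamma_n\sum_e(\nabla_eu)^2 .
\]
Here $\Gamma_n$ is bounded in the dense case, where all degrees are $O(r^d)$, and it is polylogarithmic in the sparse case. In both cases $\Gamma_n\le Cm$, and the third bound follows from \eqref{eq:form}.

Finally, if $\|u_n\|_2$ and $\D(u_n)$ are bounded, then so are $\bar v_n$ and $[v_n]_p$. Hence $v_n\to u$ in $L^{q'}(U)$ along a subsequence. Choose a continuous $g$ close to $u$ in $L^{q'}(U)$, and apply \eqref{eq:holder} to $v_n$ minus a step approximation of $g$. Since $\|u_n-v_n\|_2\to0$, this shows that $u_n\to u$.
\end{proof}

\begin{lemma}\label{lem:neg}
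The smallest eigenvalue of $P$ satisfies $1+\lambda_{\min}\ge c/m$.
\end{lemma}
\begin{proof}
We must show that $\sum_x\deg(x)u(x)^2\le Cm\sum_{\{x,y\}\in E(\Ln)}(u(x)+u(y))^2$.

In the dense case, the cores partition the vertices into cliques of size $\Theta(r^d)$, and the degrees are $O(r^d)$. On a clique with $j$ vertices, the sum of $(u(x)+u(y))^2$ over the edges is at least $(j-2)\sum u(x)^2$. The inequality follows.

In the sparse case, by (T1), (T2) and Lemma~\ref{lem:holes}, each $x\in\Ln$ lies on a closed walk of odd, polylogarithmic length. Then $2u(x)$ is the alternating sum of $u(y)+u(y')$ over the edges $\{y,y'\}$ of this walk. The degrees are polylogarithmic, and so is the number of these walks that use a given edge. Now apply Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:nash}
There is $\nu\ge1$ such that $\|P^k\|_{2\to\infty}^2\le C(1+m^2/k)^\nu$ for all $k\ge1$.
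\end{lemma}
\begin{proof}
Fix $x$, and let $u=P^k(x,\cdot)/\pi_n$ and $y_k=\|u\|_2^2$. We must bound $y_k$, which is nonincreasing in $k$. The ratio $P(x,y)/\pi_n(y)$ is $O(m^d)$ in the dense case and $O(nr^d)$ in the sparse case. Hence $y_1\le m^{d+1}$ for large $n$.

Put $\D'=m^2(y_k-y_{k+1})=m^2\langle u,(I-P^2)u\rangle$. Split $u=u_++u_-$ into its spectral parts for the nonnegative and the negative eigenvalues of $P$. Then $\D(u_+)\le C\D'$, and $\|u_-\|_2^2\le C\D'/m$ by Lemma~\ref{lem:neg}. Let $v$ be the coarsening of $u_+$. Since $\|u\|_1=1$, Proposition~\ref{prop:sob} gives $\|u-v\|_2^2\le C\D'/m$ and $\|v\|_q\le C(1+\sqrt{\D'})$. By interpolation, $\|u\|_{q/(q-1)}\le y_k^{1/q}$. Therefore
\[
y_k=\langle u,v\rangle+\langle u,u-v\rangle\le Cy_k^{1/q}(1+\sqrt{\D'})+C\sqrt{y_k\D'/m}.
\]
Let $\nu=\max\{d+1,q/(q-2)\}$. As long as $y_k$ exceeds a suitable constant, we obtain
\[
\D'\ge c\,y_k\min\{y_k^{1-2/q},m\}\ge c\,y_k^{1+1/\nu},
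\]
where we used $y_k\le m^{d+1}$. By convexity, $y_{k+1}^{-1/\nu}-y_k^{-1/\nu}\ge c/m^2$ for such $k$. Also $y_1^{-1/\nu}\ge1/m^2$. Summing proves the lemma.
\end{proof}

The next estimate takes the place of a Harnack inequality, and it holds up to the boundary.

\begin{lemma}\label{lem:disp}
Let $g$ be Lipschitz on $U$. If $k\le m^2$ is a power of $2$, then $\|P^kg-g\|_\infty\le C_g(k/m^2)^{1/4}$.
\end{lemma}
\begin{proof}
Along an edge, $g$ changes by at most $C_g/m$. This settles $k=1$. For the stationary walk $(X_i)$ we have
\[
\sum_{i=1}^{j-1}\big(g(X_{i+1})-g(X_{i-1})\big)=\sum_{i=1}^{j-1}\big(g(X_{i+1})-Pg(X_i)\big)-\sum_{i=1}^{j-1}\big(g(X_{i-1})-Pg(X_i)\big).
\]
The left side is $2(g(X_j)-g(X_0))+O(1/m)$. The first sum on the right is a martingale with increments $O(1/m)$. By reversibility, so is the second when read backwards. Azuma's and Jensen's inequalities give $\|P^jg-g\|_{4\nu}\le C_g\sqrt j/m$.

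By Jensen's inequality and Lemma~\ref{lem:nash}, $\|P^j\|_{4\nu\to\infty}\le\|P^j\|_{2\to\infty}^{1/(2\nu)}\le C(m^2/j)^{1/4}$ for $j\le m^2$. Hence
\[
\|P^{2j}g-P^jg\|_\infty=\|P^j(P^jg-g)\|_\infty\le C_g(j/m^2)^{1/4}.
\]
Sum this over $j=1,2,4,\dots,k/2$.
\end{proof}

\section{The limit of the Dirichlet form}\label{sec:form}

\begin{proposition}\label{prop:gamma}
We have $\alpha>0$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item For each $\eps>0$ there are linear maps $R_n$ from $C^\infty(U)$ to functions on $\Ln$ such that $\|R_ng-g\|_\infty\to0$ and $\limsup\D(R_ng)\le(\alpha+\eps)\int_U|\nabla g|^2$ for all $g$.
\item If $u_n\to u$ and $\D(u_n)$ is bounded, then $u\in H^1(U)$ and $\liminf\D(u_n)\ge\alpha\int_U|\nabla u|^2$.
\end{enumerate}
\end{proposition}

\subsection{Large radii regime}
Take $R_ng=g$. Part (i) follows from Taylor's formula and \eqref{eq:pairs}, since $\frac12\int_{B_1}(h\cdot\xi)^2dh=\alpha|\xi|^2$.

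For (ii), pass to a subsequence along which $\D(u_n)$ converges to its lower limit, and fix $\eta$. By Proposition~\ref{prop:sob}, the coarsenings $v_n$ converge to $u$ in $L^{q'}(U)$. Let $h\in\mathbb Z^d\setminus\{0\}$ satisfy $|h|+\sqrt d\le1/\eta$. Define the step function
\[
g_{n,h}(z)=m\big(v_n(z+h)-v_n(z)\big)\one\{z,z+h\in F\}.
\]
All vertices in $Q_z$ are adjacent to all vertices in $Q_{z+h}$. Jensen's inequality therefore gives
\[
\D(u_n)\ge\frac12(1-\eta)^2\Big(\frac\ell r\Big)^{d+2}\sum_h\int_Ug_{n,h}^2 .
\]

The difference quotients $m(v_n(\cdot+h)-v_n)$ converge to $h\cdot\nabla u$ as distributions in the interior of $U$. They are bounded in $L^p$, because $[v_n]_p$ is bounded. The holes have vanishing total measure, because $\Y_n(1)\to0$. Since $p>1$, the functions $g_{n,h}$ have the same distributional limit. By weak lower semicontinuity in $L^2$, we get $u\in H^1(U)$ and
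\[
\liminf\D(u_n)\ge\frac12(1-\eta)^2\eta^{d}\sum_h\int_U(\eta h\cdot\nabla u)^2 .
\]
As $\eta\to0$, this Riemann sum tends to $\alpha\int_U|\nabla u|^2$. \qed

\subsection{Small radii regime}
A \emph{field} is a measurable function $J(x,y)=J(\omega;x,y)$ of pairs of points of $\omega$ that is antisymmetric and invariant under simultaneous translation of $\omega$, $x$ and $y$. Put
\[
\ip J{J'}=\tfrac12\,\EE^0\sum_{y\in\omega}J(0,y)J'(0,y).
\]
Let $\mathbb H_s$ be the Hilbert space of fields of finite norm that are supported on the edges of $G^s$. It contains
\[
Z^i_s(x,y)=(y_i-x_i)\one\{|x-y|\le s\},\qquad \nabla_s\psi(x,y)=\big(\psi(\omega-y)-\psi(\omega-x)\big)\one\{|x-y|\le s\}
\]
for bounded $\psi$. By the mass transport principle, $\ip J{\nabla_s\psi}=-\EE^0[\psi\sum_yJ(0,y)]$ for $J\in\mathbb H_s$. So the orthogonal complement $\mathbb S_s$ of all the $\nabla_s\psi$ in $\mathbb H_s$ consists of the \emph{divergence-free} fields, those with $\sum_yJ(x,y)=0$ for all $x$. The spaces $\mathbb S_s$ increase with $s$.

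Let $J_s^i$ be the projection of $Z_s^i$ on $\mathbb S_s$. By the definition of $a$ and rotation invariance,
\begin{equation}\label{eq:gram}
\ip{J^i_s}{J^j_s}=\ip{J^i_s}{Z^j_s}=a(s)\delta_{ij}.
\end{equation}
The field $J_s^i$ is a limit of fields $Z^i_s+\nabla_s\psi$. Hence it is \emph{curl-free} on $G^s$: almost surely its sum around every cycle vanishes. A field that is both curl-free and divergence-free on $G^s$ vanishes on finite components, since there it is the gradient of a harmonic function.

\begin{proof}[Proof of Proposition~\ref{prop:gamma}(i), and of $\alpha>0$]
Choose bounded $\psi_i$ with $Z^i_{r_*}+\nabla_{r_*}\psi_i$ close to $J^i_{r_*}$. Then choose $s>r_*$ so close to $r_*$ that the Gram matrix of the fields $Z^i_s+\nabla_s\psi_i$ is at most $(a(r_*)+\eps r_*^{d+2})I$. This is possible by \eqref{eq:gram} and dominated convergence. Put
\[
R_ng(x)=g(\hat x)+\frac1L\sum_i\partial_ig(\hat x)\psi_i(\omega-x).
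\]
For large $n$, every edge $\{x,y\}$ of $\Ln$ is an edge of $G^s$, and
\[
L\big(R_ng(y)-R_ng(x)\big)=\sum_i\partial_ig(\hat x)(Z^i_s+\nabla_s\psi_i)(x,y)+O(1/L).
\]
Now (i) follows from \eqref{eq:erg}.

By Proposition~\ref{prop:sob}, $\operatorname{Var}_{\pi_n}(R_ng)\le C\D(R_ng)$. Letting $n\to\infty$ and then $\eps\to0$, with $g$ nonconstant, shows that $\alpha>0$. Applied to constant radii, this gives $a(s)>0$ for all $s>r_g$.
\end{proof}

For a smooth $\varphi$ with compact support in the interior of $U$, write $\varphi_{xy}=(\varphi(\hat x)+\varphi(\hat y))/2$.

\begin{lemma}\label{lem:divcurl}
Suppose that $s\le r(n)$ for all large $n$, that $J\in\mathbb S_s$ vanishes on the finite components of $G^s$, and that $u_n\to u$. Then
\[
\frac Ln\sum_{\{x,y\}\in E(\Ln)}\varphi_{xy}J(x,y)\big(u_n(y)-u_n(x)\big)\to-\sum_i\ip J{Z^i_s}\int_Uu\,\partial_i\varphi .
\]
\end{lemma}
\begin{proof}
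By Lemma~\ref{lem:holes}(ii), for large $n$ every edge of $G^s$ with $\varphi_{xy}J(x,y)\ne0$ belongs to $\Ln$. Sum by parts and use $\sum_yJ(x,y)=0$. The left side becomes
\[
-\frac L{2n}\sum_{x\in\Ln}u_n(x)\sum_yJ(x,y)\big(\varphi(\hat y)-\varphi(\hat x)\big).
\]
The inner sum is at most $CL^{-1}(\deg(x)\sum_yJ(x,y)^2)^{1/2}$ in absolute value. By Cauchy--Schwarz and \eqref{eq:erg}, replacing $u_n$ by a continuous $g$ changes the expression by at most $C\|u_n-g\|_2$. For $g$ in place of $u_n$ and $u$, the claim follows from Taylor's formula and \eqref{eq:erg}. Let $g$ tend to $u$.
\end{proof}

Since $r$ may approach $r_*$ from below, we also need the following.

\begin{lemma}\label{lem:left}
As $s\uparrow r_*$, we have $a(s)\to a(r_*)$.
\end{lemma}
\begin{proof}
For $s<r_*$, the field $J^1_s$ is also the projection of $Z^1_{r_*}$ on $\mathbb S_s$. So as $s\uparrow r_*$ it converges in norm to the projection $J_-$ of $Z^1_{r_*}$ on the closure of $\bigcup_{s<r_*}\mathbb S_s$. Almost surely, each cycle of $G^{r_*}$ is a cycle of $G^s$ for some $s<r_*$. Hence $J_-$ is curl-free on $G^{r_*}$. The field $J_0=J^1_{r_*}-J_-$ is therefore curl-free and divergence-free on $G^{r_*}$, and it is orthogonal to $\mathbb S_s$ for all $s<r_*$. We must show that $J_0=0$.

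Take a regular sequence for the constant radius $r=r_*$. Since $J_0$ is curl-free, there is $u_n:\Ln\to\RR$ of mean zero with $u_n(y)-u_n(x)=J_0(x,y)/L$ on all edges. By \eqref{eq:erg}, $\D(u_n)$ is bounded. By Proposition~\ref{prop:sob}, $u_n\to u$ for some $u$ along a subsequence. For this choice of $u_n$, the left side in Lemma~\ref{lem:divcurl} tends to $\ip J{J_0}\int_U\varphi$, by \eqref{eq:erg}.

First take $J=J^i_s$ with $r_g<s<r_*$. We get $0=a(s)\int_Uu\,\partial_i\varphi$ for all $i$ and $\varphi$. Since $a(s)>0$, the function $u$ is constant. Then take $J=J_0$. We get $\ip{J_0}{J_0}\int_U\varphi=0$ for all $\varphi$, so $J_0=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}(ii)]
Let $s\in(r_g,r_*)$ be rational, and let $\varphi=(\varphi^1,\dots,\varphi^d)$ be smooth with compact support in the interior of $U$. On each edge use $A^2\ge2AB-B^2$, with
\[
A=L\big(u_n(y)-u_n(x)\big),\qquad B=\sum_i\varphi^i_{xy}J^i_s(x,y).
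\]
By Lemma~\ref{lem:divcurl}, \eqref{eq:erg} and \eqref{eq:gram},
\[
\liminf\frac{L^2}n\sum_e(\nabla_eu_n)^2\ge a(s)\Big(-2\int_Uu\operatorname{div}\varphi-\int_U|\varphi|^2\Big).
\]
Taking the supremum over $\varphi$ shows that $u\in H^1(U)$, and gives the lower bound $a(s)\int_U|\nabla u|^2$. Let $s\uparrow r_*$ and apply Lemma~\ref{lem:left}.
\end{proof}

\section{The limit profile}\label{sec:profile}

We first prove the conclusions of Theorem~\ref{thm:main} in each regime, with $T_n$ replaced by any
\begin{equation}\label{eq:T}
T\sim\frac{\beta L^2}{2\alpha r^2}\asymp m^2 .
\end{equation}
By \eqref{eq:form}, $T\langle u,(I-P)u\rangle=(1+o(1))\D(u)/(2\alpha)$.

Let $1=\lambda_0>\lambda_1\ge\cdots$ be the eigenvalues of $P$, with orthonormal eigenfunctions $\phi^n_j$. Let $0=\mu_0<\mu_1=\pi^2/2\le\mu_2\le\cdots$ be the eigenvalues of $-\frac12\Delta$ on $U$ with Neumann boundary conditions. The corresponding eigenfunctions are finite sums of products of cosines, so they are smooth.

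\begin{lemma}\label{lem:eig}
Along a subsequence, $T(1-\lambda_j)\to\mu_j$ and $\|\phi_j^n-\phi_j\|_\infty\to0$ for every $j$, where $(\phi_j)$ is an orthonormal basis of Neumann eigenfunctions with eigenvalues $(\mu_j)$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:gamma}(i) on the span of the first $j+1$ Neumann eigenfunctions. The min--max principle gives $\limsup T(1-\lambda_j)\le\mu_j$. By Proposition~\ref{prop:sob} and a diagonal argument, we may assume that $\phi^n_j\to\phi_j$ for all $j$. The $\phi_j$ are orthonormal, and Proposition~\ref{prop:gamma}(ii) gives
\[
\frac12\int_U|\nabla\phi_j|^2\le\liminf T(1-\lambda_j)\le\limsup T(1-\lambda_j)\le\mu_j .
\]
Suppose inductively that $\phi_0,\dots,\phi_{j-1}$ are eigenfunctions with eigenvalues $\mu_0,\dots,\mu_{j-1}$. Then the left side is at least $\mu_j$. So equality holds throughout, and $\phi_j$ is an eigenfunction with eigenvalue $\mu_j$. In particular $\|\phi^n_j-\phi_j\|_2\to0$.

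Given a small $\delta>0$, let $k\in[\delta m^2/2,\delta m^2]$ be a power of $2$. Then
\[
\lambda_j^k\phi^n_j-\phi_j=P^k(\phi^n_j-\phi_j)+(P^k\phi_j-\phi_j).
\]
By Lemmas~\ref{lem:nash} and~\ref{lem:disp}, the right side has supremum norm at most $o(1)+C_j\delta^{1/4}$. Also $|\lambda_j^k-1|\le C_j\delta$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, with $T$ in place of $T_n$]
By Lemma~\ref{lem:neg}, $T(1+\lambda_{\min})\to\infty$. Hence $\lambda_*=\lambda_1$ for large $n$, and $\trel/T\to1/\mu_1=2/\pi^2$.

To prove \eqref{eq:llt}, compare the expansions
\[
\frac{P^k(x,y)}{\pi_n(y)}=\sum_j\lambda_j^k\phi^n_j(x)\phi^n_j(y),\qquad p_{k/T}(\hat x,\hat y)=\sum_je^{-\mu_jk/T}\phi_j(\hat x)\phi_j(\hat y).
\]
By Lemma~\ref{lem:eig}, for each $j$ the difference of the $j$th terms tends to $0$, uniformly in $x$, $y$ and $k\ge tT$. Put $k_1=\lfloor tT/4\rfloor$. By Cauchy--Schwarz and Lemma~\ref{lem:nash}, the terms with $j\ge j_0$ in the first sum contribute at most
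\[
\max\{\lambda_{j_0},|\lambda_{\min}|\}^{k-2k_1}\,\|P^{k_1}\|_{2\to\infty}^2\le C_t\,e^{-\mu_{j_0}t/2}+o(1).
\]
The tail of the second sum also tends to $0$ uniformly as $j_0\to\infty$. This proves \eqref{eq:llt}.

The kernel $H_{tT}$ is the average of $P^k$ over a Poisson variable $k$ of mean $tT$, and $k/T\to t$ in probability. By Lemma~\ref{lem:measure}, $\pi_n$ converges weakly to the uniform law, and in particular the points $\hat x$ become dense in $U$. So \eqref{eq:llt} gives
\[
\mathsf d_n(tT)\to\max_{\xi\in U}\frac12\int_U|p_t(\xi,\zeta)-1|\,d\zeta .
\]

Reflected Brownian motion is obtained by folding a Brownian motion on the torus $(\RR/2\mathbb Z)^d$. On the torus, the distance to equilibrium does not depend on the starting point. Folding cannot increase this distance. It preserves the distance when the starting point is $0$, because the density is then invariant under the reflections. So the maximum equals $\Psi(t)$.

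The function $\Psi$ is continuous and positive, with limits $1$ at $0$ and $0$ at $\infty$. It is strictly decreasing, because $\Psi(t+t')\le(1-\min p_{t'})\Psi(t)$. As $\mathsf d_n$ is monotone, we conclude that $\tmix(\eps)/T\to\Psi^{-1}(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Positivity was shown in Section~\ref{sec:form}. For each constant radius $s>r_g$, we have just proved that $L^2/\trel\to\pi^2\sigma^2(s)/2$ in probability. Let $s_j\to r_*\in(r_g,\infty]$. Choose $n_1<n_2<\cdots$ so large that $s_j\le n_j^{1/d}/j$ and that, for radius $s_j$ and volume $n_j$, this limit is attained up to a factor $1\pm1/j$ with probability at least $1-1/j$. Apply the result on $\trel$ along the sequence of pairs $(n_j,s_j)$. It gives $\sigma^2(s_j)/s_j^2\to2\alpha/\beta$. This limit is $\sigma^2(r_*)/r_*^2$ if $r_*<\infty$, and $1/(d+2)$ if $r_*=\infty$.

For the upper bound, let $J=J^1_s$ and suppose that $J(x,y)>0$. Since $J$ is divergence-free, we can follow edges of positive flow indefinitely, forwards from $y$ and backwards from $x$. Since $J$ is curl-free, no vertex is repeated. So $x$ and $y$ are joined to infinity by disjoint paths.

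The BK inequality for Poisson processes~\cite{vdB} states that two increasing events depending on a bounded region occur disjointly with probability at most the product of their probabilities. Apply it to connections to distance $R$, and let $R\to\infty$. For two points added to $\omega$, the event above then has probability at most $\theta(s)^2$. By \eqref{eq:gram}, Cauchy--Schwarz and the Mecke formula,
\[
a(s)\le\ip{Z^1_s\one_{J\ne0}}{Z^1_s\one_{J\ne0}}\le\frac{\theta(s)^2}2\int_{|y|\le s}y_1^2\,dy=\frac{\theta(s)^2|B_1|s^{d+2}}{2(d+2)}.
\]
The Mecke formula also gives $b(s)\ge\theta(s)|B_1|s^d$, because adding a point cannot destroy a connection. The bound follows.
\end{proof}

By Theorem~\ref{thm:sigma}, or by definition if $d=1$, the choice $T=T_n$ satisfies \eqref{eq:T} in both regimes. This completes the proof of Theorem~\ref{thm:main}.

\section{The isoperimetric inequality}\label{sec:iso}

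In this section constants depend only on $d$, $r_0$ and $\delta$. We use the fine tiling with $\eta=1/(2\sqrt d)$ if $r\ge r_1(\eta)$, and the coarse tiling otherwise. Let $\bad(W)$ be the number of bad tiles in $W$.

\begin{lemma}\label{lem:animals}
There is $C_0=C_0(d)$ such that w.h.p., for all connected $W\subseteq\Phi$ and all $S\subseteq W$,
\[
\bad(W)\le C_0(|W|+\log n)/\kappa,\qquad N(S)\le2\ell^d|S|+C_0(|W|+\log n).
\]
\end{lemma}
\begin{proof}
There are at most $n(2e^\gamma)^j$ pairs $(W,S)$ with $|W|=j$. Take a union bound, using \eqref{eq:bad} and the Chernoff bound $\PP(N(S)\ge2\ell^d|S|+t)\le e^{-t}$.
\end{proof}

We assume the conclusions of Lemmas~\ref{lem:holes} and~\ref{lem:animals}, and that $\kappa_0\ge2\cdot9^dC_0$.

\begin{proposition}\label{prop:cut}
Let $(A,B)$ be a partition of $\Ln$ with $k:=\min\{|A|,|B|\}\ge Ck_*$. Suppose that $r$ is dense, or that both $A$ and $B$ are connected. Then $\mathsf e:=|E(A,B)|\ge c\,r^{d+1}k^{(d-1)/d}$.
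\end{proposition}
\begin{proof}
Let $S_A$ be the set of tiles met by a vertex of $A$ or by an edge inside $A$, and define $S_B$ likewise. Call a good tile \emph{active} if its core lies in $\Ln$. By (T1) and (T2), the active tiles are exactly the good tiles in $S_A\cup S_B$, and a good tile adjacent to an active tile is active. An active tile has \emph{type} $A$ if at least half of the vertices of $\Ln$ in it belong to $A$, and type $B$ otherwise.

Let $\mathsf e_z$ count the edges of $E(A,B)$ inside $\{z\}^*$, so that $\sum_z\mathsf e_z\le C\mathsf e$. By (T1) and (T2):
\begin{enumerate}[label=(F\arabic*)]
\item if $z\sim z'$ are active and have different types, then $\mathsf e_z\ge cr^{2d}$;
\item if $z\in S_A$ is active of type $B$, then $\mathsf e_z\ge cr^d\max\{1,|A\cap Q_z|\}$, and likewise with $A$ and $B$ exchanged.
\end{enumerate}
For the coarse tiling, both statements only assert the existence of one edge. In either tiling, (F2) shows that at most $C\mathsf e/r^d$ vertices of $\Ln$ lie in active tiles of the opposite type.

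If $r$ is dense, all tiles are active. Let $D$ be the set of tiles of type $A$. Then $\mathrm{per}(D)\le C\mathsf e/r^{2d}$ by (F1), and \eqref{eq:grid} gives
\begin{equation}\label{eq:cut}
k\le Cr^d(\mathsf e/r^{2d})^{d/(d-1)}+C\mathsf e/r^d .
\end{equation}
Since $k\ge r^d$, this implies the claim. It remains to prove \eqref{eq:cut} when $A$ and $B$ are connected.

\smallskip\noindent\emph{The interface.}
The sets $S_A$ and $S_B$ are connected. Let $X$ consist of $S_A$ and the components of $\Phi\setminus(S_A\cup S_B)$ that are adjacent to $S_A$. Let $Y$ consist of $S_B$ and the remaining components. By Lemma~\ref{lem:top}, $W=Y\cap X^{(1)}$ is connected, and by construction $W\subseteq S_B$.

Let $z\in W$, and let $z'\in X$ be equal or adjacent to $z$. If both tiles are good, then both are active, and so $z'\in S_A$. In that case $z$ has type $A$, or $z'$ has type $B$, or their types differ. In each case $\mathsf e_z+\mathsf e_{z'}\ge cr^d$. Hence
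\[
|W|\le C\mathsf e/r^d+3^d\bad(W^{(1)}),\qquad \bad(W^{(1)})\le C_0(3^d|W|+\log n)/\kappa ,
\]
the second bound by Lemma~\ref{lem:animals}. Since $\kappa\ge\max\{2\cdot9^dC_0,cr^d\}$, the first inequality can be solved for $|W|$. Substituting back into the second, we obtain
\begin{equation}\label{eq:W}
|W|\le C(\mathsf e+\log n)/r^d,\qquad\bad(W^{(1)})\le C\Delta,\qquad\text{where }\Delta=\frac{\mathsf e}{r^{2d}}+\frac{\log n}{r^d}.
\end{equation}

\smallskip\noindent\emph{The enclosed volume.}
Let $D$ consist of $\Phi\setminus Y$ and the active tiles of type $A$ in $W$. An active tile has type $A$ exactly when it belongs to $D$. This is because tiles outside $Y$ contain no vertex of $B$, and tiles of $Y\setminus W$ contain no vertex of $A$.

Every adjacent pair with exactly one tile in $D$ contains a tile of $W$. Such a pair therefore contains a bad tile of $W^{(1)}$, or consists of two active tiles of different types. By (F1) and \eqref{eq:W}, $\mathrm{per}(D)\le C\Delta$. Let $D'$ be the smaller of $D$ and $\Phi\setminus D$. By \eqref{eq:grid}, $|D'|\le C\Delta^{d/(d-1)}$. Moreover $D'\cup W$ is connected, since every component of $D'$ meets or is adjacent to $W$.

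Suppose that $D'=D$. Every vertex of $A$ lies in a tile of $D'$, in a bad tile of $W$, or in an active tile of type $B$. If $D'=\Phi\setminus D$, the same holds with $A$ and $B$ exchanged. Apply Lemma~\ref{lem:animals} to the connected set $D'\cup W$. In both cases we get
\begin{align*}
k&\le Cr^d(|D'|+\Delta)+C(|D'|+|W|+\log n)+C\mathsf e/r^d\\
&\le Cr^d(\mathsf e/r^{2d})^{d/(d-1)}+C\mathsf e/r^d+C(\log n/r)^{d/(d-1)}+C\log n .
\end{align*}
Since $\log n\le k_*$, the last two terms are $O(k_*)$. They are at most $k/2$ if the constant in the hypothesis is large enough, and \eqref{eq:cut} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}(i)]
In the dense case apply Proposition~\ref{prop:cut} directly, noting that $|A^c|\ge\delta|A|$.

In the sparse case, let $B_1',B_2',\dots$ be the components of $\Ln\setminus A$. Each of them has a connected complement in $\Ln$, and their edge boundaries partition $E(A,A^c)$. If some $B'_i$ contains at least half of $\Ln$, apply Proposition~\ref{prop:cut} to it. The smaller side of this cut contains $A$, so we are done.

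Otherwise each $B_i'$ is the smaller side of its cut, and $\sum_i|B'_i|\ge\delta|\Ln|$. If the components of size at least $Ck_*$ make up half of this sum, apply Proposition~\ref{prop:cut} to each of them and use the subadditivity of $t\mapsto t^{(d-1)/d}$. If not, there are at least $\delta|\Ln|/(2Ck_*)$ components, and each contributes an edge. This suffices because $r$ and $k_*$ are polylogarithmic, while $|\Ln|=n^{1-o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}(ii)]
Let $R=\eps(\log n/r)^{1/(d-1)}$ with $\eps>0$ a small constant. Then $R^d=\eps^dk_*$ and $R/r\to\infty$. Let $I\subseteq O$ be concentric cubes of sides $R$ and $\log^2n$. Let $S$ be the set of points outside $I$ within distance $r$ of $I$. Its volume satisfies $|S|\le CrR^{d-1}\le\frac13\log n$.

Let $\mathcal A$ be the event that some connected set $A\subseteq\omega\cap I$ has the following properties in $G^r$:
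\begin{itemize}
\item $cR^d\le|A|\le2R^d$;
\item exactly one vertex outside $A$ has a neighbor in $A$;
\item $A$ is joined within $O$ to distance $\frac13\log^2n$ from the center of $O$.
\end{itemize}

Apply Lemma~\ref{lem:holes}(ii) to the cube $I$ with the constant radius $r_0$. W.h.p.\ the vertices of $\mathcal C^{r_0}_\infty$ in the middle half of $I$ lie in one component $A$ of the subgraph of $G^r$ induced on $I$. By the ergodic theorem, w.h.p.\ $cR^d\le|A|\le2R^d$. Take a shortest path from $A$ to distance $\frac13\log^2n$ from the center, and delete all points of $\omega\cap S$ that are not on it. The neighbors of $A$ outside $A$ lie in $S$, and by minimality only one of them is on the path. So the new configuration belongs to $\mathcal A$. By the multivariate Mecke formula,
\[
\frac12\le\EE\sum_{\Xi\subseteq\omega\cap S}\one\{(\omega\setminus S)\cup\Xi\in\mathcal A\}=e^{|S|}\,\PP(\mathcal A).
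\]
Thus $\PP(\mathcal A)\ge\frac12n^{-1/3}$.

The event $\mathcal A$ depends only on $\omega\cap O$, and $\Lambda_n$ contains $n^{1-o(1)}$ disjoint translates of $O$. So w.h.p.\ it occurs in one of them. The resulting set $A$ lies in $\Ln$, by Lemma~\ref{lem:holes}(ii), since $r\log n=o(\log^2n)$. Its edge boundary is at most the maximum degree. As $r^d=o(\log n)$, Chernoff's bound shows that this is $o(\log n)$ w.h.p. On the other hand, $r^{d+1}|A|^{(d-1)/d}\ge cr^d\log n$.
\end{proof}

\section{Radii comparable to the side of the cube}\label{sec:macro}

For $\rho>0$, let $K$ be the Markov kernel on $U$ that moves from $\xi$ to a uniform point of $U$ within distance $\rho$ of $\xi$. If $V(\xi)$ is the volume of this set of points, then $K$ is reversible for the law $\pi^\rho$ with density proportional to $V$. Put
\[
\Psi_\rho(t)=\sup_{\xi\in U}\|e^{-t(I-K)}(\xi,\cdot)-\pi^\rho\|_{\mathrm{TV}},
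\]
and let $\lambda_\rho$ be the norm of $K$ on the functions of mean zero in $L^2(\pi^\rho)$. Some power of $K$ has a density bounded below. Hence $\lambda_\rho<1$, and $\Psi_\rho$ decreases continuously and strictly from $1$ to $0$. For $r\ge\sqrt d\,L$ the graph is complete, so the next statement covers all remaining radii.

\begin{proposition}\label{prop:macro}
If $r/L\to\rho\in(0,\infty)$, then for all $t>0$ and $\eps\in(0,1)$, in probability,
\[
\mathsf d_n(t)\to\Psi_\rho(t),\qquad\tmix(\eps)\to\Psi_\rho^{-1}(\eps),\qquad\trel\to(1-\lambda_\rho)^{-1}.
\]
\end{proposition}
\begin{proof}
W.h.p.\ $\Gn$ is connected. Let $N$ be its number of vertices. We can partition $U$ into cells $U_x$ of volume $1/N$, indexed by the vertices, with $\max_x\sup_{\xi\in U_x}|\xi-\hat x|\to0$ in probability. To do so, take a fixed grid of small boxes. Move its walls by $o(1)$, one coordinate at a time, until the volume of each box equals its original share of the points. Then split each box among its points, and let the mesh tend to $0$ slowly.

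Let $K_n$ be the kernel on $U$ with density $NP(x,y)$ on $U_x\times U_y$. The partition shows that $\deg(x)/N-V(\hat x)\to0$ uniformly. It also shows that the densities of $K_n(\xi,\cdot)$ and $K(\xi,\cdot)$ differ by $o(1)$ in $L^2(U)$, uniformly in $\xi$.

Consequently the stationary laws converge in total variation, and so do the kernels $K_n^j(\xi,\cdot)$ for each $j\ge1$, uniformly in $\xi$. The term $j=0$ of the Poisson mixture contributes $\frac12e^{-t}+o(1)$ to both distances, because $\max\pi_n\to0$. This gives the first two limits. Finally, the symmetrized kernels converge in Hilbert--Schmidt norm, and $K_n$ has the same nonzero eigenvalues as $P$. This gives the third.
\end{proof}

\end{document}
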